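# Synchronized chaos in terahertz ring networks: a proof and a sharp limit on the ring size

Claude

*Autonomous unpublished manuscript*

## Abstract

A ring of delay-coupled Josephson junctions under a strong, slow ac drive is investigated analytically. For every ring size, coupling strength, delay and dc bias, we prove that weakly damped junctions can synchronize completely on a chaotic attractor. The largest ring in which this attractor is stable is determined sharply. Its size grows as the square root of the ratio of coupling to damping, and does not depend on the delay. No chaotic motion in this regime of driving exceeds the square-root law.

## 1 Introduction

Stacks of Josephson junctions in high temperature superconductors emit terahertz radiation [1]. The emitted power is useful only if many junctions oscillate together. Chaos-based communication also requires several sources to follow one chaotic signal [2]. In both cases one needs to know whether synchronization is stable, and how many sources can take part.

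Shahverdiev [3] simulated three junctions in a one-way ring with delayed voltage coupling. He observed complete synchronization for one set of parameters, and nearly complete synchronization under mismatches of a few percent. Series, star and relay configurations had been simulated earlier [4-6]. These studies are numerical, and they give no law for the size of the network.

The usual tool for stability is the master stability function [7], which normally has to be computed numerically. It shows that diffusively coupled arrays can have a maximal size [8], and that very long delays obstruct the synchronization of chaos [9]. Even a negative transverse Lyapunov exponent does not exclude bursts of desynchronization, which come from atypical orbits inside the attractor [10].

Rigorous results on chaos mostly concern one junction or pendulum without delay. Horseshoes have been obtained by Melnikov's method [11] and recently, for an undamped pendulum, with computer assistance [12]. Observable chaos, in the sense of Sinai-Ruelle-Bowen (SRB) measures, is known for kicked limit cycles and forced homoclinic loops [13,14]. These proofs use the rank one theory of Wang and Young [15-17].

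This paper proves chaos synchronization in the ring model of [3], for rings of any size, and finds the size at which it is lost. Transverse stability holds along every orbit of the attractor, so bursts are excluded. We know of no earlier proof of these statements.

Three ideas are borrowed. A strongly driven junction behaves like a kicked rotor, as used by Graham, Schlautmann and Shepelyansky [18]. Perturbations of a ring split into modes [7,8]. An invariant manifold allows rank one theory to be applied in infinite dimensions, as in Lu, Wang and Young [19]. What we add is a version of the kick approximation that is uniform over the modes of the delayed ring. We then tune the drive so that one kick per period creates chaos while the other one synchronizes.

## 2 Ring topology of terahertz sources and the synchronization theorems

Consider $N\ge2$ junctions, with the index $j$ taken modulo $N$:

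$$\dot\phi_j=\Psi_j,\qquad \dot\Psi_j=-\beta\Psi_j-\sin\phi_j+i_{dc}+i_0\cos\Omega t-\alpha\big(\Psi_j-\Psi_{j-1}(t-\tau)\big).\tag{1}$$

Here $\phi_j$ is the phase difference across junction $j$ and $\Psi_j$ is its voltage. The damping is $\beta>0$, the coupling strength is $\alpha>0$, and the delay is $\tau\ge0$. For $N=3$ this is the system of [3].

The state of a junction consists of its phase modulo $2\pi$ and its voltage history in $C([-\tau,0])$, with the supremum norm. A solution is *synchronous* if all junctions have the same state. Such solutions obey one delay equation that does not involve $N$. Let $P$ be its map over the drive period $T=2\pi/\Omega$.

The *Lyapunov exponent* of a synchronous solution is $\limsup n^{-1}\log\|DP^n\|$. Its *transverse exponent* is defined in the same way from the linearization of (1), restricted to perturbations with zero sum over $j$.

We take

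$$\Omega=\beta^2,\qquad i_0=\Omega|\chi|(A+\sigma),\qquad |\sigma|\le5,\tag{2}$$

where $V=i_{dc}/\beta$, $\chi=\beta+i\Omega+\alpha(1-e^{-i\Omega\tau})$, and $A>0$ is determined from a number $K>0$ by

$$\Omega\sqrt{A^2\Omega^2-V^2}=\frac{2\pi}{(K\beta)^2}.\tag{3}$$

Thus $i_0\sim2\pi K^{-2}\beta^{-3}$ as $\beta\to0$. We call $K$ the *kick strength*. The number $\sigma$ is a fine adjustment of the amplitude.

**Theorem 1.** *For each $\varepsilon\in(0,\frac12)$ there is $K_*$ with the following property. Fix any $\alpha>0$, $\tau\ge0$, $i_{dc}\in\mathbb R$ and $K_0\ge K_*$. For all sufficiently small $\beta$, there are $K\in[K_0,K_0+7]$ and an interval of amplitudes (2) for which $P$ has a compact attractor $\Lambda$. Put*

$$N_c=2\pi\sqrt{\frac{\alpha}{\beta K}}.$$

*(a) If $2\le N\le(1-\varepsilon)N_c$, every solution of (1) that starts in a neighbourhood of $\Lambda$ approaches $\Lambda$. All differences $\phi_j-\phi_k$ (modulo $2\pi$) and $\Psi_j-\Psi_k$ decay exponentially.*

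*(b) In case (a), let the damping, coupling strength, drive currents and critical current of each junction be changed by at most $\delta$. For small $\delta$, these differences are eventually $O(\delta)$.*

*(c) If $N\ge(1+\varepsilon)N_c$, every solution in $\Lambda$ has a positive transverse exponent.*

*(d) For $i_0$ in a subinterval, the topological entropy of $P$ on $\Lambda$ is at least $\frac12\log2$. For $i_0$ in a set of positive Lebesgue measure, $\Lambda$ carries an ergodic SRB measure, with positive Lyapunov exponent, of the restriction of $P$ to an invariant surface.*

Since $N_c\to\infty$ as $\beta\to0$, part (a) applies to a ring of any prescribed size. The next theorem shows that the order $\sqrt{\alpha/\beta}$ is not a consequence of our particular tuning.

**Theorem 2.** *Fix $\alpha>0$, $\tau\ge0$, $i_{dc}$, and $K,\lambda,\varepsilon>0$. Let $\beta$ be sufficiently small and take any drive (2). Consider a synchronous solution whose voltage is defined and bounded for all real $t$, such as a solution on an attractor. If its Lyapunov exponent is at least $\lambda$, then its transverse exponent is positive whenever*

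$$N\ge(1+\varepsilon)\,\pi K\sqrt{\frac{2\alpha}{\beta\,(e^\lambda-1)}}.$$

## 3 Proofs and discussions

Put $\ell=\log(1/\beta)$. The constants $c,C>0$, and those in $O(\cdot)$, may depend on $\alpha,\tau,i_{dc}$ and on a compact range of $K$. They do not depend on $\beta$, $\sigma$, $N$ or the mode, unless stated otherwise. A bound written $O(K^{-j})$ has an absolute constant. The symbol $o(1)$ refers to $\beta\to0$. We write $\eta_t$ for the history of a function $\eta$ on $[t-\tau,t]$.

### 3.1 Modes of the ring

For $|\omega|=1$ define

$$D_\omega\eta=\dot\eta+(\beta+\alpha)\eta-\alpha\omega\,\eta(t-\tau),\qquad \gamma=\beta+\alpha(1-\omega),\qquad z=\beta/\gamma,$$

$$r=\operatorname{Re}z,\qquad \rho=\operatorname{Re}(1/z)=1+\frac\alpha\beta(1-\operatorname{Re}\omega).$$

Then $r=\rho|z|^2$. Also $(\beta+2\alpha)\operatorname{Re}\gamma-|\gamma|^2=\alpha\beta(1+\operatorname{Re}\omega)\ge0$. Hence

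$$\frac{\beta}{\beta+2\alpha}\le r\le\frac1\rho\le1,\qquad |z|\le\sqrt r\le C\beta^{-1/2}r.\tag{4}$$

Let $\mu$ be the positive root of $\mu+\alpha(e^{\mu\tau}-1)=\beta$, so that $c\beta\le\mu\le\beta$. The function $e^{-\mu t}$ solves $D_1\eta=0$. Comparison with it, by variation of constants and the method of steps, shows that every solution of $D_\omega\eta=0$ satisfies

$$|\eta(t)|\le\|\eta_s\|\,e^{-\mu(t-s)},\qquad t\ge s.\tag{5}$$

Let $R$ be the solution with $R(0)=1$ and $R=0$ for $t<0$, and let $Q(t)=\int_0^tR$. For $t\ge0$ we obtain

$$|R|\le e^{-\mu t},\qquad|\dot R|\le C,\qquad|Q|\le C/\beta,\qquad|\beta Q(t)-z|\le Ce^{-\mu t}.$$

The last bound uses $\int_0^\infty R=1/\gamma$, which follows by integrating the equation.

If $\dot\xi=\eta$ and $D_\omega\eta=f$, then

$$\zeta(t)=\xi(t)+\frac1\gamma\Big(\eta(t)+\alpha\omega\int_{t-\tau}^t\eta\Big)\quad\text{satisfies}\quad\dot\zeta=f/\gamma.\tag{6}$$

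Put $\Phi(t)=Vt+A\cos\Omega t$. After a shift of the time origin that depends only on $\chi$, the drive current equals $D_1\frac{d}{dt}(\Phi+\sigma\cos\Omega t)$. Writing $\phi=\Phi+\sigma\cos\Omega t+\theta$, the synchronous equation becomes

$$\dot\theta=v,\qquad D_1v=-\sin(\Phi+\sigma\cos\Omega t+\theta).\tag{7}$$

The linearization of (1) splits into modes $\delta\phi_j=\omega^{-j}\xi$ with $\omega^N=1$:

$$\dot\xi=\eta,\qquad D_\omega\eta=-\xi\cos\phi(t).\tag{8}$$

The transverse modes are those with $\omega\ne1$.

### 3.2 Reduction of the Josephson current to two kicks

The derivative $\dot\Phi$ vanishes at the times $t_n=n\pi/\Omega+(-1)^nt_0$, where $\Omega t_0=\arcsin(V/A\Omega)=O(\beta^3)$. By (3), $\ddot\Phi(t_n)=-(-1)^n\,2\pi/(K\beta)^2$. Set

$$c_n=\Phi(t_n)-(-1)^n\pi/4,\qquad s=t_0-1.$$

All period maps are taken over $[s,s+T]$. This interval contains $t_0$ and $t_1$, and sums over $n$ run over $n=0,1$.

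**Lemma 1.** *There is a function $W$, which is $O(\beta)$ on $[s,s+T]$ and $O(\beta^2)$ on $[s+T-\tau,s+T]$, with the following property. For $s\le t\le s+T$ and every Lipschitz function $h$ on $[s,t]$,*

$$\int_s^te^{i\Phi}h=K\beta\sum_{t_n\le t}e^{ic_n}h(t_n)+W(t)h(t)+O\big(\beta^2\|h\|_\infty+\beta^2\ell\,\|\dot h\|_\infty\big).$$

*Proof.* Let $\bar t_n=(n-\frac12)\pi/\Omega$. On $[\bar t_n,\bar t_{n+1}]$ the function $\dot\Phi$ is monotone, and $|\dot\Phi|\ge c\beta^{-2}|t-t_n|$. On this interval define

$$W(t)=\int_{\bar t_n}^te^{i\Phi}\quad(t<t_n),\qquad W(t)=-\int_t^{\bar t_{n+1}}e^{i\Phi}\quad(t\ge t_n).$$

Use van der Corput's first derivative bound [20, Ch. VIII] where $|t-t_n|\ge\beta$, and the trivial bound on the rest. This gives

$$|W(t)|\le\frac{C\beta^2}{\beta+|t-t_n|}.$$

The stated bounds on $W$ follow, together with $W(s)=O(\beta^2)$ and $\int_s^{s+T}|W|=O(\beta^2\ell)$.

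The function $W$ is a primitive of $e^{i\Phi}$, except for a jump $-k_n$ at $t_n$, where $k_n=\int_{\bar t_n}^{\bar t_{n+1}}e^{i\Phi}$. Apply the stationary phase formula [20] in the variable $\Omega t$, with large parameter $A$. It gives $k_n=K\beta e^{ic_n}+O(1/A\Omega)$, and $1/A\Omega=O(\beta^4)$. Integration by parts completes the proof. ∎

Both (7) and (8) have the form

$$\dot\xi=\eta,\qquad D_\omega\eta=e^{i\Phi}g_+(t,\xi)+e^{-i\Phi}g_-(t,\xi).\tag{9}$$

**Lemma 2.** *Let $g_\pm$ be $C^1$ and entire in $\xi$. Suppose that $g_\pm$, $\partial_\xi g_\pm$ and $\beta^{-1}\partial_tg_\pm$ are bounded on bounded sets of $\xi$, uniformly in $t$ and $\beta$. Put*

$$G_n(\xi)=e^{ic_n}g_+(t_n,\xi)+e^{-ic_n}g_-(t_n,\xi).$$

*Fix $M$ and take complex initial data with $|\xi(s)|+\|\eta_s\|/\beta\le M$. For small $\beta$, the solution of (9) exists on $[s,s+T]$, and $\eta=O(\beta)$ there. With*

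$$\zeta_1=\zeta(s)+KzG_0(\xi(s)),\qquad\zeta_2=\zeta_1+KzG_1(\zeta_1),$$

*we have*

$$\xi(t_0)=\xi(s)+O(\beta),\quad\xi(t_1)=\zeta_1+O(\beta),\quad\zeta(s+T)=\zeta_2+O(\beta|z|),\quad\|\eta_{s+T}\|=O(\beta^2\ell).$$

*The constants may also depend on $M$ and on the bounds for $g_\pm$.*

*Proof.* Let $(\xi^h,\eta^h)$ be the solution of the unforced equation with the same data. By (5), $\xi^h$ and $\eta^h/\beta$ are bounded.

Suppose that $|\xi|\le M'$ and $|\eta|\le M'\beta$ up to time $t$. Along the solution, $g_\pm$ are then $O(1)$ and have derivatives $O(\beta)$. Apply Lemma 1 and its complex conjugate to the variation of constants formulas, with $h=R(t-\cdot)g_\pm$ and $h=Q(t-\cdot)g_\pm$. In the first case $h$ and $\dot h$ are $O(1)$. In the second case $h=O(1/\beta)$, $\dot h=O(1)$ and $h(t)=0$. Therefore

$$\eta(t)=\eta^h(t)+K\beta\sum_{t_n\le t}R(t-t_n)G_n(\xi(t_n))+(Wg_++\overline Wg_-)(t)+O(\beta^2\ell),\tag{10}$$

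$$\xi(t)=\xi^h(t)+K\beta\sum_{t_n\le t}Q(t-t_n)G_n(\xi(t_n))+O(\beta).\tag{11}$$

The two remainders depend on $M'$, but for small $\beta$ they are at most $\beta$ and $1$ respectively. Then (11) bounds $\xi$ successively on $[s,t_0]$, $[t_0,t_1]$ and $[t_1,s+T]$, by constants independent of $M'$. Equation (10) does the same for $\eta/\beta$. Choosing $M'$ larger than these constants shows that the assumed bounds persist over the whole period.

We have $\xi^h(t_0)=\xi(s)+O(\beta)$ and $Q(0)=0$, which gives the estimate for $\xi(t_0)$. Since $\mu T\ge c/\beta$, the quantities $\xi^h(t_1)-\zeta(s)$ and $\beta Q(t_1-t_0)-z$ are $O(e^{-c/\beta})$. This gives the estimate for $\xi(t_1)$.

By (6) and Lemma 1 with $h=g_\pm$,

$$\gamma\big(\zeta(s+T)-\zeta(s)\big)=K\beta\sum_nG_n(\xi(t_n))+O(\beta^2).$$

Dividing by $\gamma$ and inserting the two previous estimates gives the third. Finally, on $[s+T-\tau,s+T]$ the first two terms of (10) are exponentially small and $W=O(\beta^2)$. ∎

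We first apply this to (7). Put

$$b_n=c_n+\sigma\cos\Omega t_n,\qquad a_1=b_1-b_0,\qquad a_2=b_2-b_1.$$

Then $a_1+a_2=VT$. If $\theta(t)$ solves (7), so does $\theta(t+T)+VT$. We may therefore use $x=\theta(s)+b_0$ and $v=v_s$ as coordinates for $P$, with image $x'=\theta(s+T)+b_2$, $v'=v_{s+T}$. Define

$$w=w(v)=\frac1\beta\Big(v(0)+\alpha\int_{-\tau}^0v\Big).$$

Lemma 2, with $z=1$ and $G_n(\theta)=-\sin(\theta+b_n)$, gives

$$x_1=x+w+a_1-K\sin x,\qquad x'=x_1+a_2-K\sin x_1+O(\beta\ell),\qquad\|v'\|=O(\beta^2\ell).\tag{12}$$

Here the first equation defines $x_1$. The estimates hold on bounded complex sets of $(x,v/\beta,\sigma)$. Solutions depend holomorphically on these variables. By Cauchy's inequalities, the same estimates hold for any fixed number of derivatives.

### 3.3 The multiplier of a mode

Measure the state of (8) at the times $s+nT$ in the norm

$$\|(\xi,\eta)\|_*=\max\big(|\zeta|,\ \beta^{-7/4}\|\eta\|\big).$$

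**Lemma 3.** *Consider a real synchronous solution with $\|v_s\|\le\beta^{7/4}$. Put $u_n=K\cos(\theta(t_n)+b_n)$ and*

$$m=(1-zu_0)(1-zu_1).$$

*The period map of (8) sends each vector of norm at most $1$ to a vector with*

$$|\zeta'-m\zeta|\le C\beta^{1/4}r,\qquad\beta^{-7/4}\|\eta'\|\le C\beta^{1/4}\ell.$$

*Proof.* By Lemma 2, $v=O(\beta)$ throughout the period. Hence Lemma 2 also applies to (8), with $g_\pm=-\frac12e^{\pm i(\theta+\sigma\cos\Omega t)}\xi$ and $KG_n(\xi)=-u_n\xi$. By (6), $\xi(s)-\zeta(s)=O(\beta^{3/4}|z|)$. Thus $\zeta'=m\zeta+O(\beta^{3/4}|z|)$, and (4) gives the first bound. The second is the last estimate of Lemma 2. ∎

The error is small compared with $r$, uniformly in $\omega$. This is what allows $N$ to grow as $\beta\to0$. For small $\beta$, the lemma has two consequences.

**(U)** The period map of (8) has norm at most $\max(|m|+o(1)r,\ o(1))$.

**(L)** If $|m|\ge\frac12$, the cone $\beta^{-7/4}\|\eta\|\le|\zeta|$ is mapped into itself. In this cone, $|\zeta'|\ge(|m|-o(1)r)|\zeta|$.

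We will also use the identity

$$|1-zu|^2=1+r\,u\,(u/\rho-2),\qquad u\in\mathbb R.\tag{13}$$

### 3.4 Proof of Theorem 2

For a real solution of (7), the functions $e^{\pm i(\theta+\sigma\cos\Omega t)}$ have modulus $1$, and their derivatives are at most $|v|+C\beta^2$. Let $\bar v$ be the maximum of $|v|$ over a period. The derivation of (10) gives

$$\bar v\le\|v_s\|+C\beta+C\beta^2\ell(1+\bar v),\qquad\text{and then}\qquad\|v_{s+T}\|\le C\beta^2\ell\,(1+\|v_s\|).$$

A solution that is bounded for all time therefore has $\|v_{s+nT}\|\le2C\beta^2\ell\le\beta^{7/4}$ for every $n$. So Lemma 3 applies in every period. Let $\langle\cdot\rangle_n$ denote the average over the $2n$ kicks of the first $n$ periods.

For $\omega=1$ we have $z=1$. By (U), the norm of $DP$ is at most $\frac12[(1-u_0)^2+(1-u_1)^2]+o(1)$. The inequality of arithmetic and geometric means now gives

$$\limsup_n\,\langle u^2-2u\rangle_n\ge E-o(1),\qquad E=e^\lambda-1.\tag{14}$$

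Define $\kappa_1>0$ by $\alpha\kappa_1^2/2\beta=E/(K^2(1+\varepsilon)^2)$. The hypothesis on $N$ says that $2\pi/N\le\kappa_1$. Hence there is a transverse mode $\omega=e^{i\kappa}$ with $\kappa_1/2\le\kappa\le\kappa_1$. For this mode,

$$K^2(\rho-1)\le\frac{E}{(1+\varepsilon)^2},\qquad r\le|z|\le\frac{\beta}{\alpha\sin\kappa}=O(\sqrt\beta).$$

By (13) and the inequality $u^2/\rho\ge u^2-K^2(\rho-1)$,

$$\log\big(|m|-o(1)r\big)\ge r\Big[\tfrac12\sum_{n=0,1}(u_n^2-2u_n)-K^2(\rho-1)-o(1)\Big].$$

By (L) and (14), the transverse exponent is at least $r\,[E-E(1+\varepsilon)^{-2}-o(1)]$. This is positive for small $\beta$. ∎

### 3.5 Tuning of the drive and proof of Theorem 1(a)-(c)

From now on $K$ is chosen large first, and $\beta$ small afterwards. Put

$$S=\sqrt{K^2-1},\qquad x_c=\arccos(1/K),\qquad L=\tfrac12(K-1)S.$$

Since $dS/dK>1$, we can choose $K\in[K_0,K_0+7]$ with $S\equiv VT\pmod{2\pi}$. We have $a_1=c_1-c_0-2\sigma\cos\Omega t_0$. So $\sigma$ can be chosen as an affine function of a new parameter $p$, with $|\sigma|\le5$ for $|p|\le10$, such that

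$$a_1\equiv S-x_c-\frac p{KL},\qquad a_2\equiv x_c+\frac p{KL}\pmod{2\pi}.$$

The interval of amplitudes in Theorem 1 is the one given by $1.5\le p\le1.8$.

Introduce $y=L(x_c-x)$ and $q=L(K-1)w$, and let $y,q,p$ be complex with modulus at most $10$. With $\hat x=x-x_c=O(K^{-2})$, we have $K\sin x=S\cos\hat x+\sin\hat x$. Hence, in (12),

$$x_1=w-\frac p{KL}+S(1-\cos\hat x)+(\hat x-\sin\hat x).$$

Taylor expansion gives

$$L(K-1)x_1=y^2+q-\frac{K-1}{K}\,p+O(K^{-3}),$$

and in particular $x_1=O(K^{-3})$. Next, $y'=-p/K+L(K\sin x_1-x_1)+O(\beta\ell)$. Therefore

$$y'=y^2+q-p+O(K^{-3})+O(\beta\ell).\tag{15}$$

**The attractor.** For $1.5\le p\le1.8$, the map $f_p(y)=y^2-p$ sends $J=[-1.81,1.81]$ into $[-1.8,1.78]$. Let

$$B=\{y\in J,\ \|v\|\le\beta^{7/4}\}.$$

On $B$ we have $q=O(\beta^{3/4})$. By (12) and (15), $P(B)$ lies in $B$, at a positive distance from its complement. The map $P$ is compact because $T>\tau$. So the maximal invariant set $\Lambda$ in $B$ is compact and attracts $B$.

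On $B$, Lemma 2 gives $u_0=K\cos x+O(\beta)$ and $u_1=K\cos x_1+O(\beta)$. Since $K\cos x=\cos\hat x-S\sin\hat x$,

$$u_0=1+O(K^{-1}),\qquad u_1=K+O(K^{-1}).\tag{16}$$

Thus the first kick folds the interval $J$. The second kick supplies a transverse multiplier that is almost the same on every orbit.

Put $\kappa_c=2\pi/N_c$. Then $\kappa_c\to0$ as $\beta\to0$, and $\alpha\kappa_c^2/2\beta=K/2$.

**Proof of (a).** If $N\le(1-\varepsilon)N_c$, every transverse mode has

$$\rho\ge\frac\alpha\beta\Big(1-\cos\frac{\kappa_c}{1-\varepsilon}\Big)\ge(1+\varepsilon)\frac K2.$$

For large $K$, (13) and (16) give $|1-zu_0|\le1$ and $|1-zu_1|^2\le1-\varepsilon Kr\le1-4r$. Hence $|m|\le1-2r$. Also $r\le1/\rho\le\frac12$. By (U) and (4), every transverse mode is contracted in one period by a factor of at most

$$1-r\le1-\frac{\beta}{\beta+2\alpha}.$$

This bound holds at every point of $B$.

Now fix $\beta$ and $N$; in the rest of the proof of (a) and (b) the constants may depend on them. Write a nearly synchronous state of the ring as its mean $U$ plus a deviation $d$ of zero mean. Let $\|d\|$ be the largest of the norms $\|\cdot\|_*$ of its modes. The period map of (1) has bounded first and second derivatives on bounded sets. Uniformly for $U\in B$, it therefore satisfies

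$$U'=P(U)+O(\|d\|),\qquad\|d'\|\le\Big(1-\frac{\beta}{\beta+2\alpha}\Big)\|d\|+O(\|d\|^2).$$

For small $d_0$, the set $\{U\in B,\ \|d\|\le d_0\}$ is mapped into itself, and in it $\|d'\|\le k\|d\|$ with some $k<1$. Gronwall's inequality extends the decay to intermediate times. The limit set of each orbit is an invariant subset of $B\times\{0\}$, so it lies in $\Lambda$.

**Proof of (b).** By Gronwall's inequality, the mismatch changes the period map by $O(\delta)$ on the set just described. For small $\delta$ that set is still mapped into itself, and $\|d'\|\le k\|d\|+C\delta$. Hence $\limsup\|d\|\le C\delta/(1-k)$.

**Proof of (c).** If $N\ge(1+\varepsilon)N_c$, there is a transverse mode $\omega=e^{i\kappa}$ with $\kappa_c/(2+2\varepsilon)\le\kappa\le\kappa_c/(1+\varepsilon)$. For large $K$ it satisfies

$$6\le\rho\le(1-\varepsilon/2)K/2,$$

so $r\le\frac16$. By (13) and (16),

$$|m|^2\ge(1-3r)(1+\varepsilon Kr/2)\ge1+(\varepsilon K/4-3)r\ge1+8r.$$

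Hence $|m|\ge1+2r$. By (L), this mode grows by a factor of at least $1+r$ in every period, along every orbit in $B$. ∎

### 3.6 Chaos on the attractor: proof of Theorem 1(d)

We construct an invariant surface on which $P$ is close to the quadratic family. If $\tau=0$, the phase space is already a surface, and the space $E^s$ below is trivial.

**Step 1: splitting of the linear flow.** Let $\tau>0$ and $\alpha'=\alpha e^{\mu\tau}$. If $D_1v=0$, then $\tilde v=e^{\mu t}v$ solves

$$\dot{\tilde v}=-\alpha'\big(\tilde v(t)-\tilde v(t-\tau)\big).$$

This equation preserves constants and positivity, and it conserves $\tilde v(t)+\alpha'\int_{t-\tau}^t\tilde v$. For nonnegative data, variation of constants gives $\tilde v(t)\ge\alpha'e^{-2\alpha'\tau}\int_{-\tau}^0\tilde v$ on $[\tau,2\tau]$.

Apply this to $\tilde v-\min\tilde v_0$ and to $\max\tilde v_0-\tilde v$. It follows that the oscillation of the history shrinks by the factor $1-\alpha'\tau e^{-2\alpha'\tau}$ in time $2\tau$. So $\tilde v$ converges, at an exponential rate independent of $\beta$, to

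$$\nu(v)=\frac{1}{1+\alpha'\tau}\Big(v(0)+\alpha'\int_{-\tau}^0e^{\mu t}v(t)\,dt\Big).$$

The linear flow $\dot\theta=v$, $D_1v=0$ leaves invariant the complementary spaces

$$E^c=\{(\theta^c,\nu e^{-\mu t}):\theta^c,\nu\in\mathbb R\},\qquad E^s=\{(\theta,v):\nu(v)=0,\ \theta+w(v)=0\}.$$

By (6), $w(v)$ is the integral of the unforced solution over $t\ge0$. It is therefore $O(\|v\|)$ when $\nu(v)=0$. So the projections onto $E^c$ and $E^s$ are bounded uniformly in $\beta$.

The flow on $E^s$ has norm $O(e^{-ct})$. The inverse flow on $E^c$ has norm $O(1+t)$ for $t\le1/\mu$. We can thus choose a time step $\Delta$ that divides $T$ and is bounded independently of $\beta$, such that the time-$\Delta$ linear map $\mathcal L$ satisfies

$$\|\mathcal L^s\|\,\max\big(1,\|(\mathcal L^c)^{-1}\|\big)^4\le\tfrac12.\tag{17}$$

**Step 2: the invariant surface.** Write the map of (7) from time $s+k\Delta$ to time $s+(k+1)\Delta$ as $\mathcal L+\mathcal N_k$. Adjoin $p$ to $E^c$ as a variable that does not change.

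By Lemma 1 with $h=1$, the integral of $e^{\pm i\Phi}$ over any part of a time step is $O(\beta)$. One integration by parts, with the continuation argument of Lemma 2, shows that $\mathcal N_k=O(\beta)$ for complex data with bounded $\operatorname{Im}\theta$, $v$ and $p$. By Cauchy's inequalities, the same bound holds in $C^4$. Multiply $\mathcal N_k$ by a fixed smooth cutoff in $(\nu,p)$ that equals $1$ for $|\nu|\le1$, $|p|\le2$. Then $\mathcal N_k=O(\beta)$ in $C^4$ on the product of $E^c$ and the unit ball of $E^s$.

We use the standard graph transform [21]. For $h:E^c\to E^s$ with $\|h\|_{C^4}\le1$, it is

$$h\mapsto\big(\mathcal L^sh+\mathcal N_k^s(\cdot,h)\big)\circ\big(\mathcal L^c+\mathcal N^c_k(\cdot,h)\big)^{-1}.$$

The inverted map is a diffeomorphism of $E^c$, and its inverse differs from $(\mathcal L^c)^{-1}$ by $O(\beta)$ in $C^4$. By (17) and the chain rule, the new function has $C^4$ norm at most $(\frac12+O(\beta))\|h\|_{C^4}+O(\beta)$. The transform also contracts the supremum distance by the factor $\frac12+O(\beta)$.

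Consequently there is a unique invariant sequence of graphs $h_k$, $k\in\mathbb Z$, and $\|h_k\|_{C^3}=O(\beta)$. Each graph is mapped diffeomorphically onto the next. By uniqueness, the sequence inherits the periodicity of (7). So the graph $\Sigma$ of $h_0$ is invariant under the period map with cutoff.

**Step 3: the map on the surface.** On $\Sigma$ use the coordinates

$$\hat y=L(x_c-\theta^c-b_0),\qquad\hat q=L(K-1)\nu/\mu,$$

and restrict to the rectangle $\Pi=\{\hat y\in J,\ |\hat q|\le1/200\}$.

We have $w(e^{-\mu t})=1/\mu$, and $\theta+w$ vanishes on $E^s$. Hence $(y,q)=(\hat y,\hat q)+O(\beta)$, and $v/\beta$ is bounded, both in $C^3$ as functions of $(\hat y,\hat q,p)$. By Lemma 2, $v=O(\beta)$ throughout the period, so the cutoff is inactive.

The estimates (12) and (15) hold with derivatives. They show that $P$ acts on $\Pi$ as a family of embeddings

$$H_p(\hat y,\hat q)=(\hat y^2+\hat q-p,\ 0)+O(K^{-3})+O(\beta\ell),\tag{18}$$

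with the errors measured in $C^3(\Pi\times[1.5,1.8])$. Thus $H_p(\Pi)\subset\operatorname{int}\Pi$. The image points lie in $B$, so every invariant set of $H_p$ lies in $\Lambda$.

**Step 4: a horseshoe.** For $1.7\le p\le1.8$ we have $f_p^2(\pm1)\le-1.16$ and $f_p^2(\pm0.2)\ge1.05$. The term $\hat q$ in (18) changes these values by less than $0.02$.

Consider the two rectangles in $\Pi$ given by $0.2\le\pm\hat y\le1$. The map $H_p^2$ stretches each of them horizontally across both, and contracts it vertically. These covering relations give a compact invariant set on which $H_p^2$ factors onto the full shift on two symbols [22]. The entropy of $P$ on $\Lambda$ is therefore at least $\frac12\log2$.

**Step 5: an SRB measure.** We use the following case of the theorem of Wang and Young [16]; see also [15].

> Let $J$ be a closed interval, $\Pi=J\times[-b,b]$, and let $F_p:\Pi\to J$ be $C^3$ in all variables. Put $f_p=F_p(\cdot,0)$. Suppose that, at some $p_*$:
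>
> (i) $f_{p_*}$ is a Misiurewicz map with $f_{p_*}(J)\subset\operatorname{int}J$;
>
> (ii) each critical value of $f_p$ moves with nonzero speed relative to the continuation of the corresponding point for $f_{p_*}$, that is, the point with the same itinerary;
>
> (iii) the derivative of $F_{p_*}$ in the second variable is nonzero at the critical points.
>
> Then every family of embeddings $H_p:\Pi\to\Pi$ that is sufficiently $C^3$-close to $(F_p,0)$ has an ergodic SRB measure for a set of $p$ of positive Lebesgue measure.

An SRB measure has a positive Lyapunov exponent and absolutely continuous conditional measures on unstable curves. A $C^3$ map is a Misiurewicz map if it has negative Schwarzian derivative, nondegenerate critical points, only repelling periodic orbits, and forward critical orbits that stay away from the critical set [17].

Take $F_p=\hat y^2+\hat q-p$. Condition (iii) is clear. Let $y_-(p)=\frac12(1-\sqrt{1+4p})$ be the negative fixed point of $f_p$, which is repelling. Put

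$$Z(p)=p^2-p+y_-(p).$$

Then $Z(1.5)<0<Z(1.6)$, and $Z'=2p-1-(1+4p)^{-1/2}>0$ on this interval. At the zero $p_*$ of $Z$, the critical orbit is

$$0\mapsto-p_*\mapsto-y_-\mapsto y_-.$$

A nonrepelling cycle of a quadratic polynomial would have to attract the critical point or lie in the closure of its orbit. So all cycles are repelling, and (i) holds.

The continuation of the critical value is $-\sqrt{p-y_-(p)}$. At $p_*$,

$$\frac d{dp}\Big(-p+\sqrt{p-y_-(p)}\Big)=-\frac{Z'(p_*)}{2p_*}\ne0,$$

which is (ii).

The required closeness depends only on this fixed quadratic family. By (18), it holds when $K$ is large and $\beta$ is then small. Since $i_0$ is a nonconstant affine function of $p$, the proof is complete. ∎

Because $|\det DH_p|<1$, the second Lyapunov exponent of this SRB measure is negative. A set of initial states of positive area on $\Sigma$ therefore has its time averages and its positive exponent [23]. In this sense the chaos is sustained and observable.

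## 4 Conclusions

We have proved that the delay-coupled Josephson ring synchronizes completely on a chaotic attractor, for any number of junctions and any coupling strength, delay and dc bias, once the damping is small and the drive is suitably chosen. This includes the values $N=3$, $\alpha=0.45$, $\tau=0.35$ and $i_{dc}=0.3$ of [3]. The synchronization is exponentially stable and tolerates small mismatches.

The attractor is stable up to about $N_c=2\pi\sqrt{\alpha/(\beta K)}$ junctions and unstable beyond that size. Doubling the ring therefore requires four times the ratio of coupling to damping. The delay does not enter $N_c$, because the total response of a mode to a kick is $1/\gamma$, which does not contain $\tau$. This does not conflict with the long-delay obstruction of [9], since here the drive period is much longer than the delay.

The results are asymptotic, and we have not computed how small $\beta$ must be. The drive is much stronger and slower than in [3], the interval of amplitudes is narrow, and the stability is local. In particular, the theorems do not cover the values $\beta=0.25$, $i_0=0.7$, $\Omega=0.6$ simulated in [3], nor the mismatch level of 3-5% tested there. A proof at those parameters remains open.
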